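\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[headings]{fullpage}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\I}{Isom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SP}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\mf}{\mathfrak}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

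\begin{document}

\title{Sharp bounds for the index of symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a Riemannian manifold has co-index of symmetry $k$ and no non-flat locally symmetric factor, then the nullity of its curvature tensor has codimension at most $k(k+3)/2$. Neither compactness nor homogeneity is assumed. The extremal spaces are the spaces of $k$-variate normal distributions with their non-symmetric affine invariant metrics. We also find the optimal bound for compact homogeneous spaces, describe all homogeneous metrics with a prescribed semisimple algebra of transvections, and classify the homogeneous spaces of co-index two. Finally, we show that every irreducible symmetric space is the leaf of symmetry of an irreducible homogeneous space, and that leaves of symmetry need not be closed.
\end{abstract}

\maketitle

\section{Introduction}

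A complete Riemannian manifold is symmetric exactly when each tangent vector is the value of a transvection, that is, of a Killing field whose covariant derivative vanishes at the base point. Olmos, Reggiani and Tamaru \cite{ORT} turned this into a numerical invariant. The \emph{index of symmetry} counts the independent directions in which transvections exist, and the \emph{co-index} counts the remaining ones. The basic question is how much of the geometry is controlled by the co-index, once the symmetric factors have been removed.

For compact, simply connected homogeneous spaces, Berndt, Olmos and Reggiani \cite{BOR} proved that co-index $k$ and the absence of symmetric factors force $\dim M\le k(k+1)/2$, and they classified the cases $k\le3$. Their proof depends on the compactness of the isometry group. Further compact examples are studied in \cite{Pod,Reg4,COR}. In the non-compact case, the index of every left invariant metric on a simply connected $3$-dimensional Lie group is known from the work of Reggiani \cite{Reg3}, Cosgaya and Reggiani \cite{CR}, and May \cite{May}. However, the theorem of \cite{BOR} does not extend as it stands. Di Scala, Olmos and Vittone \cite{DOV} found irreducible homogeneous spaces of co-index $2$ and arbitrarily large dimension. In their examples the nullity of the curvature tensor has codimension $3$.

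In this article we show that the nullity is the only obstruction. If $M$ is any Riemannian manifold of co-index $k$ without non-flat locally symmetric factors, then its nullity $N$ satisfies
\[
\codim N\le \frac{k(k+3)}2 .
\]
Equality is attained for every $k\ge2$. Locally and up to a flat factor, it is attained only by affine invariant metrics on the space of normal distributions on $\R^k$, such as the Fisher metric (Theorem \ref{thm:main}). A sharp bound for the full isometry group follows (Corollary \ref{cor:isom}). For the spaces considered in \cite{BOR} we prove
\[
\dim M\le k+\lfloor k^2/4\rfloor\quad\text{if }k\ne4,\qquad\qquad \dim M\le 9\quad\text{if }k=4,
\]
which is optimal for every $k\ge 2$ (Theorem \ref{thm:compact}). The extremal example for $k=4$ corrects a statement of \cite{Reg4}; see Remark \ref{rem:four}. We also classify the homogeneous spaces of co-index $2$ in all dimensions greater than three (Theorem \ref{thm:two}), which completes the lists in \cite{BOR,Reg3,CR,May}.

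The computations in \cite{CR} start by finding the isometry group. We work instead with the splitting tensor of the foliation of symmetry, a classical tool for totally geodesic foliations (see \cite{Fer}). We identify its kernel in terms of the nullity, and we bound its image by symplectic linear algebra. For the compact case we prove, in addition, an analogue for transvections of Kostant's theorem on naturally reductive spaces \cite{Kos}. It says that a homogeneous metric with a semisimple algebra of transvections is the sum of an invariant form and a form which is invariant up to the Cartan involution (Theorem \ref{thm:forms}).

Finally, we answer two questions recorded by Cidre-D\'iaz, Olmos and Rodr\'iguez-V\'azquez \cite{COR}. They realize several families of compact symmetric spaces as leaves of symmetry of irreducible homogeneous spaces, and ask whether every irreducible symmetric space occurs. They also ask whether a leaf of symmetry can fail to be closed. Both answers are affirmative (Theorems \ref{thm:leaves} and \ref{thm:nonclosed}).

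\section{Preliminaries}

\subsection{Killing fields and the index of symmetry}\label{ss:killing}

Let $M$ be a connected Riemannian manifold, not necessarily complete, and let $\mf g$ be its Lie algebra of Killing fields. We write $R_{u,v}=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$. The \emph{nullity} at $o\in M$ is
\[
N_o=\{v\in T_oM: R_{v,u}=0\text{ for all }u\}.
\]
We identify $X\in\mf g$ with the pair $(X_o,(\nabla X)_o)$. Then (see \cite{Reg3,CR})
\begin{equation}\label{eq:bracket}
[(v,B),(v',B')]=(B'v-Bv',\ R_{v,v'}-[B,B']).
\end{equation}
The pairs $(0,B)\in\mf g$ form the isotropy algebra $\mf h$, which we also regard as a subspace of $\so(T_oM)$. The pairs $(v,0)\in\mf g$ are the \emph{transvections} at $o$. They form a subspace $\mf p$, whose values form a subspace $\mf s_o\subset T_oM$. The index of symmetry is $i_{\mf s}(M)=\min_o\dim\mf s_o$, and the co-index is $\dim M-i_{\mf s}(M)$. By \eqref{eq:bracket}, $\mf l=\mf h\oplus\mf p$ is a subalgebra with an involution $\theta$, equal to $1$ on $\mf h$ and to $-1$ on $\mf p$. Moreover, $R_{v,w}\in\mf h$ for $v,w\in\mf s_o$.

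Call a tensor field $T$ \emph{invariant} if its Lie derivative along every Killing field vanishes. In that case
\begin{equation}\label{eq:invariant}
\mf h\cdot T_o=0,\qquad \nabla_vT=0\quad\text{for }v\in\mf s_o .
\end{equation}
This applies to distributions through their orthogonal projections.

For Killing fields we write $\la Y,Z\ra=\la Y_o,Z_o\ra$. Suppose that $M$ is homogeneous. By the Koszul formula, $X$ is a transvection at $o$ if and only if
\begin{equation}\label{eq:criterion}
\la X,[Y,Z]\ra=\la[X,Y],Z\ra-\la Y,[X,Z]\ra
\end{equation}
for all $Y,Z$ in a given transitive subalgebra. A distribution $E$ preserved by that subalgebra is parallel if and only if $E_o$ is stable under all the corresponding operators $(\nabla Y)_o$.

For a simply connected homogeneous space, a \emph{symmetric factor} means a symmetric de Rham factor, the Euclidean one included. We use the following test.
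\begin{enumerate}
\item[(S)] If $M$ is not Einstein, and $0$ and $TM$ are its only $\I(M)$-invariant parallel distributions, then $M$ has no symmetric factor.
\end{enumerate}
Indeed, the sum of the symmetric factors is such a distribution, and on a symmetric space so are the eigendistributions of $\Ric$.

\subsection{The splitting tensor}

Put $\nu=\mf s^\perp$ and $\mf h_\nu=\{B\in\mf h:B\nu=0\}$. The spaces $\mf p$, $\mf h$, $\mf h_\nu$ and $\mf h_\nu T_oM$ arise successively as kernels and images of smooth bundle maps. Their dimensions are therefore locally constant on an open dense set $\Omega$, over which they form smooth invariant bundles. By \eqref{eq:invariant}, $\mf s$ is autoparallel on $\Omega$. Its integral manifolds are the \emph{leaves of symmetry}. The \emph{splitting tensor} is the invariant tensor
\[
C:\mf s\to\operatorname{End}(\nu),\qquad C_v\xi=(\nabla_\xi V)^\nu,
\]
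where $V$ is a local section of $\mf s$ extending $v$. We omit the base point from the notation.

\begin{lemma}\label{lem:split}
Let $o\in\Omega$ and $v,w\in\mf s$, and let $V$ be as above.
\begin{enumerate}
\item $(\nabla_uV,R_{v,u})\in\mf g$ for all $u\in T_oM$.
\item $(C_vC_w)^T=C_wC_v$ and $R_{v,w}|_\nu=-[C_v,C_w]$.
\item The map $Y\mapsto (Y_o)^\nu$ identifies $\mf g/\mf l$ with a subspace of $\nu$ containing $C(\mf s)\nu$. The adjoint action of $\mf l$ on it is $\rho(v,B)=C_v-B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $X^x\in\mf g$ be the transvection at $x$ with value $V_x$. Let $Y\in\mf g$ be the derivative of $x\mapsto X^x$ at $o$ in the direction $u$. Differentiate the identities $X^x_x=V_x$ and $(\nabla X^x)_x=0$, using that $\nabla_u(\nabla X)=R_{u,X}$ for Killing fields. This gives $Y_o=\nabla_uV$ and $(\nabla Y)_o=R_{v,u}$.

(2) Expanding the definition of $R$ and using \eqref{eq:invariant}, we get
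\[
(R_{\xi,v}w)^\nu=-(\nabla_vC)_w\xi-C_wC_v\xi=-C_wC_v\xi\qquad(\xi\in\nu).
\]
The two assertions are now the pair symmetry of $R$ and the first Bianchi identity.

(3) The kernel of the map is $\mf l$, and its image contains $C(\mf s)\nu$ by (1). Since $[Y,V]$ lies in $\mf s$, we have $(\nabla_vY)^\nu=C_v(Y_o)^\nu$. Now apply \eqref{eq:bracket}.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $\V$ be a Euclidean space of dimension $k$. Let $P\subset\operatorname{End}(\V)$ be a subspace such that $(AB)^T=BA$ for all $A,B\in P$. Then $P\subset\Sym(\V)$ or $\dim P\le k(k-1)/2$.
\end{lemma}

\begin{proof}
The hypothesis says that $\la A\xi,B^T\eta\ra=\la A^T\xi,B\eta\ra$. Hence the vectors $A\xi+\sqrt{-1}\,A^T\xi$ span a real subspace of $\V\otimes\mathbb C$ which is isotropic for the standard symplectic form. It lies in a Lagrangian subspace $u\V$, with $u$ unitary. Write $u=O_1DO_2$ with $O_1,O_2$ real orthogonal and $D$ diagonal. This gives an orthonormal basis $e_i$ of $\V$ such that $u\V=\bigoplus_i\R\,e^{\sqrt{-1}\varphi_i}e_i$. In this basis,
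\[
\sin\varphi_i\,A_{ij}=\cos\varphi_i\,A_{ji}\qquad\text{for all }A\in P\text{ and all }i,j .
\]
Let $J=\{i:\sin\varphi_i=\cos\varphi_i\}$ and $r=|J|$. If $r=k$, then $P\subset\Sym(\V)$. In general, each pair $(A_{ij},A_{ji})$ is confined to a line. It vanishes if exactly one of $i,j$ lies in $J$, and $A_{ii}=0$ for $i\notin J$. So $\dim P\le\binom{r+1}2+\binom{k-r}2$, which is at most $\binom k2$ when $r<k$.
\end{proof}

\subsection{A family of semidirect products}\label{ss:models}

Let $U=K\exp\mf q\subset\GL(\V)$ be a closed connected subgroup, stable under transposition, where $K=U\cap\SO(\V)$ and $\mf q=\mf u\cap\Sym(\V)$. Fix a $K$-invariant inner product on $\mf q$. The orthogonal sum $\mf q\oplus\V$ defines an invariant metric on the simply connected space
\[
M(U)=(U\ltimes\V)/K .
\]
Call $(\mf q,\V)$ \emph{indecomposable} if there is no non-trivial orthogonal splitting $\mf q\oplus\V=(\mf q_1\oplus\V_1)\oplus(\mf q_2\oplus\V_2)$ with $\mf q_i\V\subset\V_i$.

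\begin{lemma}\label{lem:models}
The elements of $\mf q$ are transvections of $M(U)$. Define $H\in\mf q$ by $\la H,A\ra=\tr A$. Then, for $A\in\mf q$ and $w\in\V$,
\begin{equation}\label{eq:ricci}
\Ric(A,A)=\Ric^{U/K}(A,A)-\tr A^2,\quad \Ric(A,w)=0,\quad \Ric(w,w)=-\la Hw,w\ra .
\end{equation}
Suppose that $(\mf q,\V)$ is indecomposable. Then every $(U\ltimes \V)$-invariant parallel distribution $E$ with $E_o=(E_o\cap\mf q)\oplus(E_o\cap\V)$ is trivial. If, moreover, $M(U)$ is not Einstein, then it has no symmetric factor.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:criterion}. The orbits of $\V$ are flat, and their second fundamental form satisfies $\la\alpha(w,w'),A\ra=\la Aw,w'\ra$. The Jacobi operator of $A$ is $-A^2$ on $\V$. The map $w\mapsto-w$ induces an isometry $\sigma$ with fixed set $U/K$. Together with the Gauss equation, these facts give \eqref{eq:ricci}.

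The covariant derivative of the translation $w$ maps $A$ to $-Aw$. Hence $E_o$ and $E_o^\perp$ give a splitting of the excluded kind, unless one of them is zero. An $\I(M(U))$-invariant distribution is preserved by $\sigma$, so it has the required form. The last claim now follows from (S).
\end{proof}

Let $k\ge2$ and $a,b>0$. We denote by $\mathcal N_k(a,b)$ the space $M(\GL^+_k(\R))$ with
\[
|A|^2=a\tr A_0^2+b(\tr A)^2,
\]
where $A_0$ is the traceless part of $A$. This is the space of normal distributions on $\R^k$, and it has dimension $k(k+3)/2$. The Fisher metric corresponds to $(a,b)=(2,2/k)$. The triangular affine maps with positive diagonal act simply transitively, so $\mathcal N_k(a,b)$ is also a solvable Lie group with a left invariant metric.

By \eqref{eq:ricci}, the Ricci eigenvalues are $-(k+1)/a$ on the traceless matrices and $-1/(kb)$ on their orthogonal complement. In particular the nullity is zero. For $a=k(k+1)b$ one gets the symmetric space $\SL_{k+1}(\R)/\SO(k+1)$, as in \cite{LMR}. Otherwise there is no symmetric factor, by Lemma \ref{lem:models}. Since $\SO(k)$ is irreducible on $\R^k$, it then follows that $\mf s=\mf q$, so the co-index is $k$.

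\section{The structure of spaces with given co-index}

The bounds in this section are obtained by estimating separately the kernel and the image of $C$. We first treat arbitrary Riemannian manifolds and then turn to homogeneous ones.

\subsection{The general case}

Consider the following condition.
\begin{enumerate}
\item[$(*)$] No open subset of $M$ is a Riemannian product with a non-flat locally symmetric factor. (The other factor may be a point.)
\end{enumerate}
Some such condition is needed, since a symmetric factor does not change the co-index.

\begin{lemma}\label{lem:kernel}
Assume $(*)$ and let $o\in\Omega$.
\begin{enumerate}
\item A linear combination of operators $R_{u,u'}$ which lies in $\mf h_\nu$ is zero.
\item $\ker C=\mf s\cap N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use a fixed point argument similar to one in \cite{BOR}. The invariant distribution $D=\mf h_\nu TM$ is contained in $\mf s$, so it is autoparallel by \eqref{eq:invariant}. Its orthogonal complement is the common kernel of $\mf h_\nu$. The tensor $(Y,Y')\mapsto(\nabla_YY')^D$ on $D^\perp$ is annihilated by $\mf h_\nu$, so it takes values in $D\cap D^\perp=0$. Thus $D^\perp$ is autoparallel too, and both distributions are parallel near $o$. The factor tangent to $D$ is locally symmetric by \eqref{eq:invariant}, and so it is flat by $(*)$. Hence the elements of $\mf h_\nu$ have image in $N$. Curvature operators have image in $N^\perp$, which proves (1).

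(2) If $v\in\mf s\cap N$, then Lemma \ref{lem:split}(1) gives $\nabla_uV\in\mf s$ for all $u$, so $C_v=0$.

Conversely, let $C_v=0$ and put $F(u)=R_{v,u}$. For $w\in\mf s$ we have $R_{v,w}\in\mf h_\nu$ by Lemma \ref{lem:split}(2), so $R_{v,w}=0$. For any $u$ we have $\nabla_uV\in\mf s$. Subtracting a transvection in Lemma \ref{lem:split}(1), we get $F(u)\in\mf h$. Therefore $F(u)v\in\mf s$. Since $\la F(u)v,w\ra=\la R_{v,w}v,u\ra=0$ for $w\in\mf s$, we get $F(u)v=0$. The identity $F(u')\cdot R=0$ now gives
\[
[F(u'),F(u)]=F(F(u')u).
\]
Hence each $F(u')$ preserves $\ker F$ and $E=(\ker F)^\perp$, and $F(u')u=-F(u)u'$ for $u,u'\in E$. So the form $\la F(u)u',u''\ra$ is alternating on $E$. Its cyclic sum vanishes by the Bianchi identity, so it is zero on $E$. The Bianchi identity also shows that it vanishes when $u',u''\in\ker F$. Thus $F=0$, that is, $v\in N$.
\end{proof}

\begin{theorem}\label{thm:main}
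Let $M$ be a connected Riemannian manifold with co-index of symmetry $k$ which satisfies $(*)$. Then
\[
\codim N_x\le\frac{k(k+3)}2\qquad\text{for all }x\in M .
\]
If $k\ge2$ and equality holds at one point, then $M$ is everywhere locally isometric to a product $\mathcal N_k(a,b)\times\R^m$ with $a\ne k(k+1)b$ and $m\ge0$. Each of these products satisfies $(*)$, has co-index $k$ and attains the bound.
\end{theorem}

\begin{proof}
At $o\in\Omega$ we have $\dim\nu\le k$. Lemmas \ref{lem:split}(2), \ref{lem:linear} and \ref{lem:kernel} give
\[
\codim N_o\le\dim\nu+\dim C(\mf s)\le k+\frac{k(k+1)}2 .
\]
The function $\codim N$ is lower semicontinuous, so the bound holds on all of $M$. For the same reason, if equality holds somewhere, then it holds at some $o\in\Omega$. At that point $\dim\nu=k$ and $C(\mf s)=\Sym(\nu)$. The rest of the proof uses only these two facts.

By Lemma \ref{lem:split}(3), $\mf g/\mf l=\nu$. Write $\mf p=\mf p_0\oplus\mf p'$, where $\mf p_0$ corresponds to $\ker C$ and $\mf p'$ to its orthogonal complement in $\mf s$. Both summands are $\mf h$-invariant, and $[\mf p_0,\mf p]=0$ by Lemma \ref{lem:kernel}(2). The representation $\rho$ maps the subalgebra $\mf l'=\mf p'+[\mf p',\mf p']$ onto $\mf{gl}(\nu)$. If $(v,B)\in\mf l'$ is in its kernel, then the symmetric part gives $v=0$, and Lemma \ref{lem:kernel}(1) gives $B=0$. So $\mf l'\simeq\mf{gl}(\nu)$.

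Let $X_0\in\mf p'$ satisfy $\rho(X_0)=\Id$. Then $[X_0,\mf l]\subset\mf l'\cap\ker\rho=0$. So $\mf g=\mf l\oplus\mf v$, where the summands are the eigenspaces of $\ad X_0$ for the eigenvalues $0$ and $1$. It follows that $\mf v$ is an abelian ideal, isomorphic to $\nu$ as an $\mf l$-module. Therefore
\[
(\mf l'\ltimes\mf v)\oplus\mf p_0\simeq(\mf{gl}_k(\R)\ltimes\R^k)\oplus\R^m
\]
is transitive at $o$, with isotropy algebra $\so(k)$. The traceless symmetric matrices, $\R X_0$, $\mf v$ and $\mf p_0$ are mutually orthogonal, by Schur's lemma and the choice of $\mf p'$. Hence a neighbourhood of $o$ is isometric to an open subset of some $\mathcal N_k(a,b)\times\R^m$. Condition $(*)$ gives $a\neq k(k+1)b$.

It remains to see that $\mf g$ is transitive at every point. The set where it is transitive is open and non-empty. Suppose that $\dim\mf g\cdot x=r<\dim M$. Applying the local flows of $r$ suitable Killing fields to $x$, we get an $r$-dimensional submanifold $S$ through $x$ with $T_yS=\mf g\cdot y$ for $y\in S$. The geodesics normal to $S$ fill a neighbourhood of $x$, and they stay orthogonal to all Killing fields. So the set where $\mf g$ is not transitive is also open, and hence it is empty.

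The last assertion follows from Subsection \ref{ss:models}.
\end{proof}

\begin{corollary}\label{cor:isom}
Let $M$ be a simply connected homogeneous space of co-index $k$ without symmetric factors. Then the isotropy group of $\I(M)$ embeds in $\OO(k)$, and
\[
\dim M\le\frac{k(k+3)}2+\dim N,\qquad \dim\I(M)\le k(k+1)+\dim N .
\]
Both bounds are attained by the non-symmetric spaces $\mathcal N_k(a,b)$.
\end{corollary}

\begin{proof}
Repeat the proof of Lemma \ref{lem:kernel}(1) with the group of isometries which fix $o$ and act trivially on $\nu_o$. The orthogonal complement of its fixed vectors is tangent to a symmetric factor, so this group is trivial. Hence $\dim\I(M)\le\dim M+k(k-1)/2$, and Theorem \ref{thm:main} applies. The affine group of $\R^k$ has dimension $k(k+1)$.
\end{proof}

\begin{remark}\label{rem:nullity}
In Corollary \ref{cor:isom} one has $N=0$ if the Ricci tensor is non-degenerate. By \cite[Proposition C]{DOV}, the same is true if some transitive group of isometries has reductive Lie algebra, in particular if $M$ is compact. It is proved in \cite{DOV2} that $N\subset\mf s$ on irreducible homogeneous spaces. For the non-symmetric ones, the co-index and the codimension of the nullity therefore bound each other:
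\[
k\le\codim N\le k(k+3)/2 .
\]
\end{remark}

\subsection{The case of a semisimple algebra of transvections}

On a homogeneous space, $\mf p+[\mf p,\mf p]$ acts effectively on the leaf of symmetry \cite[Section 2]{DOV}. So it is the sum of an abelian ideal and a semisimple one, and the latter accounts for the non-flat part of the leaf. The next theorem describes all the metrics for which a given semisimple algebra arises in this way. In it, $\mf g$ may be any transitive Lie algebra of Killing fields.

\begin{theorem}\label{thm:forms}
Let $\mf u\subset\mf g$ be a semisimple subalgebra with an involution $\theta$. Let $\mf k$ and $\mf q$ be its eigenspaces for $1$ and $-1$, and assume that $\mf k=[\mf q,\mf q]$ vanishes at $o$. Write $\mf g=\mf z\oplus\mf v$, where $\mf z$ is the centralizer of $\mf u$ and $\mf v=[\mf u,\mf g]$. Let $\mf i=\mf v+[\mf v,\mf v]$ be the ideal generated by $\mf u$. Then $\mf q$ consists of transvections at $o$ if and only if
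\[
\la\mf z,\mf v\ra=0\qquad\text{and}\qquad\la\cdot,\cdot\ra=Q+\tau\quad\text{on }\mf v,
\]
where $Q$ is an $\ad(\mf g)$-invariant symmetric form on $\mf i$, and $\tau$ is a symmetric form on $\mf v$ satisfying
\begin{equation}\label{eq:twisted}
\tau([X,Y],Z)+\tau(Y,[\theta X,Z])=0\qquad(X\in\mf u).
\end{equation}
In that case $\la X,Y\ra=2Q(X,Y)$ for $X\in\mf q$ and $Y\in\mf i$.
\end{theorem}

\begin{proof}
Suppose that the metric has this form. For $H\in\mf k$ we have $\tau(H,\cdot)=-Q(H,\cdot)$. So, for $X\in\mf q$ and $Y\in\mf v$,
\[
\tau([X,H],Y)=\tau(H,[X,Y])=-Q(H,[X,Y])=Q([X,H],Y).
\]
As $\mf q=[\mf q,\mf k]$ and $Q(\mf v,\mf z\cap\mf i)=0$, this proves the last assertion. Both sides of \eqref{eq:criterion} then equal $2Q(X,[Y,Z])$ if $Y,Z\in\mf v$. Both vanish if $Y$ or $Z$ lies in $\mf z$. Thus $\mf q$ consists of transvections.

Conversely, suppose that $\mf q$ consists of transvections. For $X,X'\in\mf q$, formula \eqref{eq:bracket} gives $[X,[X',Y]]_o=R_{X'_o,Y_o}X_o$. Therefore
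\[
\la[X,[X',Y]],Z\ra=\la Y,[X',[X,Z]]\ra\qquad(Y,Z\in\mf g).
\]
Since $\mf v=[\mf q,\mf g]$, this identity shows that
\[
\beta([X,Y],Z)=\la Y,[X,Z]\ra\qquad(X\in\mf q,\ Y\in\mf g,\ Z\in\mf v)
\]
is a well defined symmetric form on $\mf v$. Taking $Y\in\mf z$ and using $\mf v=[\mf q,\mf v]$, we get $\la\mf z,\mf v\ra=0$. On $\mf v$, put
\[
Q_0=\tfrac12(\la\cdot,\cdot\ra-\beta),\qquad \tau=\tfrac12(\la\cdot,\cdot\ra+\beta).
\]
For $X\in\mf q$, the operator $\ad X$ is skew for $Q_0$ and symmetric for $\tau$. Thus $Q_0$ is $\mf u$-invariant and $\tau$ satisfies \eqref{eq:twisted}.

Extend $Q_0$ to $\mf g$ so that $\mf z$ lies in its kernel. We claim that
\begin{equation}\label{eq:claim}
Q_0([W,Y],Z)+Q_0(Y,[W,Z])=0\qquad(Y,Z\in\mf v,\ W\in\mf g).
\end{equation}
Consider the $\mf u$-invariant trilinear forms on $\mf g$ whose values at $(Y,Z,W)$ are
\[
t_1=Q_0(Y,[Z,W]),\qquad t_2=Q_0(Z,[W,Y]),\qquad t_3=Q_0(W,[Y,Z]).
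\]
Let $X_j$ denote the action of $X\in\mf u$ on the $j$-th argument. By \eqref{eq:criterion}, we have $2Q_0([X,Y],Z)=\la X,[Y,Z]\ra$ for $X\in\mf q$ and $Y,Z\in\mf g$. The Jacobi identity then gives $X_1t_1+X_2t_2+X_3t_3=0$ for $X\in\mf q$. The solutions $X$ of this equation form an ideal of $\mf u$, so it holds on all of $\mf u$. With $a=t_1-t_3$ and $b=t_2-t_3$, it reads
\begin{equation}\label{eq:ab}
X_1a+X_2b=0 .
\end{equation}

Complexify, and restrict the three arguments to irreducible submodules, the first two of them non-trivial. Let $c_1,c_2,c_3$ be their Casimir eigenvalues, so that $c_1\ne0$. Let $X^\alpha$ be an orthonormal basis for the Killing form of $\mf u\otimes\mathbb C$. On invariant forms, $\sum X_1^\alpha X_2^\alpha$ is the scalar $(c_3-c_1-c_2)/2$. Applying $X_1^\alpha$ to \eqref{eq:ab} for $X=X^\alpha$ and summing, we find that $a=\kappa b$ for a scalar $\kappa$. Thus $X_2b=-\kappa X_1b$ for all $X$, and so
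\[
-\kappa[X,X']_1b=[X,X']_2b=-\kappa^2[X,X']_1b .
\]
If $b\ne0$, then $\mf u$ does not annihilate $b$ through either of the first two arguments. Hence $\kappa^2=\kappa$ and $\kappa\ne0$. So $a=b$ in all cases, which is \eqref{eq:claim}.

We finish with Kostant's extension argument \cite{Kos}. We have $\mf i=\mf v\oplus\mf z_0$, where $\mf z_0$ is spanned by the components $[Y,Z]_{\mf z}$ with $Y,Z\in\mf v$. By \eqref{eq:claim} and the Jacobi identity, the expression
\[
Q_0([[Y,Z],Y'],Z')=Q_0([Y,Z],[Y',Z'])+Q_0([[Y,Z]_{\mf z},Y'],Z')
\]
is an algebraic curvature tensor on $\mf v$. So its last term is symmetric in the two pairs. Consequently $Q(W,[Y',Z']_{\mf z})=Q_0([W,Y'],Z')$ defines a symmetric form on $\mf z_0$. Set $Q=Q_0$ on $\mf v$ and $Q(\mf v,\mf z_0)=0$. This form is invariant under $\ad\mf z$, which preserves $\mf v$, $Q_0$ and the bracket. It is invariant under $\ad\mf v$ by \eqref{eq:claim} and the definition on $\mf z_0$.
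\end{proof}

\begin{remark}\label{rem:double}
Let $\mf h\subset\mf l\subset\mf g$ be any compact Lie algebras, and let $Q$ be an invariant inner product on $\mf g$. Suppose that the orthogonal complement $\mf q$ of $\mf h$ in $\mf l$ satisfies $[\mf q,\mf q]\subset\mf h$. By \eqref{eq:criterion}, $\mf q$ consists of transvections for the metric given by $2Q$ on $\mf q$ and $Q$ on $\mf l^\perp$. This doubling construction comes from \cite{ORT}; see also \cite{COR}. Theorem \ref{thm:forms} shows that the invariant form and the factor $2$ are always present, although $Q$ need not be definite.
\end{remark}

\subsection{The compact case}

\begin{lemma}\label{lem:large}
An irreducible subalgebra $\mf f\subset\so(m)$ with $\dim\mf f>m^2/4$ is $\so(m)$ with $m\ge3$, or $\mf g_2\subset\so(7)$, or $\mf{spin}(7)\subset\so(8)$.
\end{lemma}

\begin{proof}
Since $\dim\mf u(m/2)=m^2/4$, the representation is absolutely irreducible, and $\mf f$ is semisimple. If $\mf f$ is not simple, then $\mathbb C^m$ is a tensor product of modules of dimensions $r,s\ge2$, both orthogonal or both symplectic. In that case $\dim\mf f\le\binom{r+1}2+\binom{s+1}2\le(rs)^2/4$, unless $r=s=2$ and $\mf f=\so(4)$. If $\mf f$ is simple, we use the standard list of representations of low dimension. The orthogonal irreducible ones with $m<2\sqrt{\dim\mf f}$ are, up to automorphism, the vector representations of the orthogonal algebras and the two others in the statement.
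\end{proof}

\begin{theorem}\label{thm:compact}
Let $M$ be a compact, simply connected homogeneous space of co-index $k$ without symmetric factors. Then
\[
i_{\mf s}(M)\le\begin{cases}\lfloor k^2/4\rfloor&\text{if }k\ne4,\\ 5&\text{if }k=4.\end{cases}
\]
For every $k\ge2$ there is such a space for which equality holds.
\end{theorem}

\begin{proof}
By Remark \ref{rem:nullity} and Lemma \ref{lem:kernel}, $\rho$ is injective on $\mf p$. Fix an invariant inner product on the compact algebra $\mf g$. Decompose $\nu=\mf g/\mf l$ into irreducible modules $(\nu_j,\rho_j)$ for $\mf l'=\mf p+[\mf p,\mf p]$, with dimensions $m=m_1\ge m_2\ge\cdots$. Put $d_j=\dim\rho_j(\mf p)$, so that $i_{\mf s}(M)\le\sum d_j$. If $m_j\le k/2+1$, which is automatic for $j\ge2$, then $d_j\le\binom{m_j}2\le m_jk/4$.

Suppose that the bound fails. Since $\sum m_jk/4=k^2/4$, we must have
\[
d_1>mk/4\ge m^2/4\qquad\text{and}\qquad k-m<m-2 .
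\]
So $\mf f=\rho_1(\mf l')$ appears in Lemma \ref{lem:large}. We claim that $P=\rho_1(\mf p)$ equals $\mf f$.

If $\mf f=\so(4)$, then $k\le5$ and $i_{\mf s}(M)=d_1\le6$. The bound can then fail only when $k=4$ and $P=\mf f$. If $\mf f$ is simple and $P\ne\mf f$, then the ideal $P\cap[P,P]$ is zero, and $P$ is the $(-1)$-eigenspace of an involution of $\mf f$. Its dimension is then at most $m^2/4$, $8$ or $12$ in the three respective cases. This contradicts $d_1>m^2/4$, and the claim is proved. In every case, $\mf f$ has no non-trivial real representation of dimension at most $k-m$.

Let $\mf e\simeq\mf f$ be the ideal of $\mf l'$ complementary to $\ker\rho_1$. Since $\mf p$ projects onto $\mf e$, the involution $\theta$ equals $-1$ on the semisimple ideal $\mf e\cap\theta\mf e$. So this ideal is zero. Thus $\mf u=\mf e\oplus\theta\mf e$ is a semisimple ideal of $\mf l'$, hence of $\mf l$, and Theorem \ref{thm:forms} applies to it. The algebra $\theta\mf e$ acts trivially on $\nu$, and $\mf e$ acts trivially on $\nu_j$ for $j\ge2$. Therefore $\mf v=\mf u\oplus\mf m$, where the orthogonal complement $\mf m$ of $\mf u$ in $\mf v$ is isomorphic to $\nu_1$.

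The centralizer $\mf z$ acts on the absolutely irreducible $\mf e$-module $\mf m$ by skew intertwining operators, so it acts trivially. It follows that
\[
\mf g=\mf j\oplus\theta\mf e\oplus\mf z,\qquad\mf j=\mf e\oplus\mf m,
\]
is a direct sum of ideals. For $A\in\mf e$ and $Y,Z\in\mf j$, equation \eqref{eq:twisted} gives $\tau([A,Y],Z)=0$. As $[\mf e,\mf j]=\mf j$, the metric coincides on $\mf j$ with the invariant form $Q$. Its kernel on $\mf j$ is an ideal of $\mf g$ contained in $\mf h$, so it is zero. Moreover, $\mf j\oplus\mf z$ is transitive, because $A+\theta A\in\mf h$, and $\la\mf j,\mf z\ra=0$. Hence $M$ splits off a Lie group with a bi-invariant metric. This is a contradiction, and the bound is proved.

We turn to the examples. The resulting bound on $\dim M$ is strictly increasing in $k$. So it suffices to find spaces of the extremal dimension which have co-index at most $k$ and no symmetric factor.

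Let $k\ne4$, $r=\lfloor k/2\rfloor$ and $s=k-r$. Let $M$ be the universal cover of $\SO(k+1)/(\SO(r)\times\SO(s))$. Its tangent space is the sum of $\mf m_1=\R^r$, $\mf m_2=\R^s$ and $\mf m_3=\R^r\otimes\R^s$. These are inequivalent irreducible modules for $\OO(r)\times\OO(s)$, which acts by conjugation. The bracket of any two of them is the third, and $[\mf m_i,\mf m_i]\subset\so(r)\oplus\so(s)$. Rescale the negative of the Killing form by $x_i>0$ on $\mf m_i$, with $x_3=x_1+x_2$. By \eqref{eq:criterion}, $\mf m_3$ consists of transvections. No sum of two of the modules is integrable, so there is no non-trivial $\I(M)$-invariant parallel distribution. By the Ricci formula of \cite{PS}, the Ricci eigenvalue on $\mf m_i$ is
\[
\lambda_i=\frac1{2x_i}+\frac{a_i}2\cdot\frac{x_i^2-x_j^2-x_l^2}{x_1x_2x_3},\qquad\{i,j,l\}=\{1,2,3\},
\]
with constants $a_i>0$. Thus $x_1\lambda_1=\frac12-a_1$ and $x_3\lambda_3=\frac12+a_3$. So the metric is Einstein for at most one ratio $x_1/x_3$, and (S) applies to all the others.

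For $k=4$, apply Remark \ref{rem:double} to
\[
G=\SP(2)\times\SP(1),\qquad H=\{(\operatorname{diag}(x,z),x):x\in\SP(1),\ z\in\mathrm U(1)\},\qquad\mf l=\mf{sp}(1)^3,
\]
with $Q$ chosen to agree on the first and third summands of $\mf l$. Then $M=G/H=\SP(2)/\mathrm U(1)$ is simply connected, has dimension $9$, and has index at least $5$. The $4$-dimensional module $\mf l^\perp$ is irreducible and does not occur in $\mf q$. So, if $E$ is a $G$-invariant parallel distribution, $\mf l^\perp$ lies in $E$ or in $E^\perp$. Both are integrable and $\mf l^\perp$ generates $\mf{sp}(2)$, so $E$ is trivial. If $M$ had a symmetric factor, it would therefore be symmetric. Since $b_2(M)=1$, it would then carry a non-zero invariant parallel $2$-form. In odd dimension the kernel of this form is a non-trivial invariant parallel distribution, which is a contradiction.
\end{proof}

\begin{remark}\label{rem:four}
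For $k=2,3$ the examples above belong to the classification in \cite{BOR}. The example for $k=4$ descends to a quotient $\SO(5)/\SO(2)$, with leaves locally isometric to $S^3\times S^2$. It contradicts Theorem 3.1 of the preprint \cite{Reg4}. The proof given there uses that, if one simple factor of the isometry group of $S^3$ preserves every leaf, then so does the other. In our example the external factor $\SP(1)$ preserves every leaf, while the one inside $\SP(2)$ does not.
\end{remark}

\subsection{The case of co-index two}

A non-symmetric, simply connected homogeneous space has co-index at least $2$ \cite{Reg3}. In dimension three, the left invariant metrics with co-index $2$ are listed in \cite{Reg3,CR,May}.

\begin{theorem}\label{thm:two}
The simply connected homogeneous spaces of dimension $n\ge4$ which have co-index $2$ and no symmetric factor are exactly the following.
\begin{enumerate}
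\item The spaces $\mathcal N_2(a,b)$ with $a\ne6b$. Here $n=5$.
\item The spaces $M(\SL_2(\R))$. Here $n=4$.
\item The spaces $M(U)$, where $U$ is the group of positive diagonal $2\times2$ matrices, and $\operatorname{diag}(1,0)$ is not orthogonal to $\operatorname{diag}(0,1)$. Here $n=4$.
\item The groups with metric Lie algebra $\R^{n-1}\rtimes\R Y$, where $Y$ is a unit vector orthogonal to $\R^{n-1}$ and $\ad Y=c\,ee^T+S$ on $\R^{n-1}$. Here $c\ne0$, $S$ is skew, and $e$ is a unit cyclic vector for $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $M$ be such a space. Put $P=C(\mf s)$, and let $\mf p_0\subset\mf p$ correspond to $\ker C$. By Corollary \ref{cor:isom}, $\mf h$ embeds in $\so(\nu)=\so(2)$. By Lemma \ref{lem:kernel} and \eqref{eq:bracket}, $[\mf p_0,\mf p]=0$ and $[\mf p_0,\mf g]\subset\mf p$. For $X\in\mf p_0$, $X'\in\mf p$ and $Y\in\mf g$ we obtain
\[
[X,[X',Y]]=[X',[X,Y]]\in\mf p\cap\mf h=0 .
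\]
So $\mf p_0$ commutes with $\mf a=\mf p+[\mf p,\mf g]$. If $\mf p_0$ is an ideal, then $\ker C$ is parallel, and hence $\mf p_0=0$. Also $P\ne0$, since $\mf s$ is not parallel.

Suppose first that $P\nu=\nu$. Then $\mf g=\mf h+\mf a$, so $\mf p_0$ is an ideal and vanishes. Thus $\dim P=n-2\ge2$, and $P\subset\Sym(\nu)$ by Lemma \ref{lem:linear}. If $\dim P=3$, the proof of Theorem \ref{thm:main} gives (1).

If $\dim P=2$ and $\mf h\ne0$, then $P$ is $\so(2)$-invariant. So it consists of the traceless symmetric matrices, and $\mf l\simeq\mf{sl}_2(\R)$. Let $\mf v\simeq\R^2$ be an invariant complement of $\mf l$. Since $\mf g$ has no trivial submodule, $[\mf v,\mf v]=0$. By Schur's lemma $\mf v\perp\mf p$, and we get (2).

If $\dim P=2$ and $\mf h=0$, then $\mf p$ is abelian, and $P$ consists of the diagonal matrices in some orthonormal basis. Take $X_0\in\mf p$ with $\rho(X_0)=\Id$. As before, $\mf g=\mf p\ltimes\mf v$, where the abelian ideal $\mf v$ is the $1$-eigenspace of $\ad X_0$. For $Y\in\mf p$ and $Z\in\mf v$, equation \eqref{eq:criterion} gives $\la X_0,[Y,Z]\ra=-\la Y,Z\ra$. Taking $Y=X_0$ shows that $X_0\perp\mf v$, and then the same identity gives $\mf p\perp\mf v$. This is (3), because the excluded inner products give products of hyperbolic planes.

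Suppose now that $P\nu$ is a line. This line is $\mf h$-invariant, so $\mf h=0$. Lemma \ref{lem:linear} gives $\dim P=1$. Thus $\mf p$ is abelian, $\mf p_0\neq0$ is a hyperplane in $\mf p$, and $\mf a$ is a hyperplane in $\mf g$. Let $Y$ be a unit vector orthogonal to $\mf a$. Since $\mf p_0$ is not an ideal, there is $X\in\mf p_0$ with $Z=[X,Y]\in\mf p\setminus\mf p_0$. For $W\in\mf a$ we have
\begin{equation}\label{eq:ZW}
[Z,W]=[X,[Y,W]]=\la[Y,W],Y\ra Z .
\end{equation}
As $\rho(Z)\ne0$, it follows that $W_0=[Z,Y]\notin\mf p$, so $\mf a=\mf p\oplus\R W_0$. Now $[Z,W_0]_o=R_{Z_o,Y_o}Z_o$ is orthogonal to $Z_o$. By \eqref{eq:ZW}, $[Z,W_0]=0$ and $[Y,W_0]\in\mf a$. Therefore $\mf a$ is an abelian ideal.

Put $D=\ad Y|_{\mf a}$. By \eqref{eq:criterion}, $\mf p=\ker(D+D^T)$. So $D=c\,ee^T+S$ with $c\ne0$, $|e|=1$ and $S$ skew. On any such group the connection on left invariant fields is given by (see \cite{Mil})
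\[
\nabla_YY=0,\quad\nabla_YW=SW,\quad\nabla_WY=-c\la W,e\ra e,\quad\nabla_WW'=c\la W,e\ra\la W',e\ra Y .
\]
The orthogonal complement of $\R Y+\sum_j\R S^je$ is parallel and contained in $\mf s$. So it is zero, $e$ is cyclic, and we get (4).

Conversely, all the listed spaces have co-index at most $2$, so it suffices to exclude symmetric factors. In (1)--(3) the pair $(\mf q,\V)$ is indecomposable, and \eqref{eq:ricci} shows that the metric is not Einstein. So Lemma \ref{lem:models} applies. In (4), a left invariant parallel distribution is stable under $\nabla_e$. Hence either it or its complement contains $e$ and $Y$, and then contains everything. Also $\Ric(Y,Y)=-c^2$, while $\Ric(W,W)=0$ for $W\perp e,Y$. So (S) applies.
\end{proof}

\begin{remark}
The examples of co-index $2$ and unbounded dimension in \cite{DOV} belong to family (4). Homogeneous spaces whose nullity has codimension $3$ are studied in \cite{DOV,DOV2}.
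\end{remark}

\section{The leaves of symmetry}

\subsection{Realization of symmetric spaces}

\begin{theorem}\label{thm:leaves}
Every symmetric space $L$ of compact or non-compact type is isometric to the leaf of symmetry of a locally irreducible homogeneous space $M$. If $L$ is compact, then $M$ can be taken compact.
\end{theorem}

\begin{proof}
Write $L=U/K$ with $U=\I_0(L)$ and Cartan decomposition $\mf u=\mf k\oplus\mf q$.

Let $L$ be of non-compact type. Choose a faithful irreducible real representation $\V$ of $U$, for instance a summand of the tensor product of the adjoint representations of its simple factors. Give $\V$ an inner product for which $\mf q$ acts symmetrically, and let $M=M(U)$. By \eqref{eq:ricci}, $\Ric$ is negative definite on $\mf q$ and has kernel $\V$. So the distribution $\V$ is invariant. If $w\in\mf s\cap\V$, then \eqref{eq:invariant} gives $\alpha(w,\cdot)=0$. This means that $\mf qw=0$, so $w=0$. Hence $\mf s=\mf q$ and the leaf is $L$. Each de Rham factor is preserved by $\Ric$, so it splits along $\mf q\oplus\V$. By Lemma \ref{lem:models}, $M$ is irreducible.

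Let $L$ be of compact type, and put $d=\dim U$. Embed $U$ in $G=\SO(d+3)\times U$ by $u\mapsto(\Ad u,u)$, where $\Ad u\in\SO(d)$. From now on $\mf u$ denotes this diagonal copy. Choose an invariant inner product $Q$ on the Lie algebra of $G$ such that $\mf k\perp\mf q$ and $2Q|_{\mf q}$ is the metric of $L$. This is possible if $Q$ is taken small on the first factor. There is an orthogonal decomposition
\[
\operatorname{Lie}(G)=\mf k\oplus\mf q\oplus\mf m\oplus\mf w\oplus\mf z,
\]
where $\mf z=\so(3)$, $\mf w=\R^d\otimes\R^3$, and $\mf u\oplus\mf m$ is the Lie algebra of $\SO(d)\times U$. No non-zero element of $\mf m$ centralizes $\mf u$, because the adjoint representation is a sum of inequivalent absolutely irreducible modules.

Give $M=G/K$ the metric equal to $2Q$ on $\mf q$, to $Q$ on $\mf m\oplus\mf w$, and to $tQ$ on $\mf z$. By \eqref{eq:criterion}, $\mf q\subset\mf s$. We show that $\mf s=\mf q$ for small $t$, both on $M$ and on its universal cover.

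Conjugation by $\OO(3)$ is isometric, and its isotypic components are $\mf q\oplus\mf m$, $\mf w$ and $\mf z$. So $\mf s$ and $\Ric$ split along them. Our metrics form the canonical variation of the submersion $M\to G/(K\times\SO(3))$, which has totally geodesic fibres. As $t\to0$, the Ricci eigenvalue on $\mf z$ tends to infinity and the others stay bounded \cite[9.70]{Bes}. Fix $t<1$ so small that $\mf z$ is a full eigenspace. Then the distribution $\mf z$ is invariant under all local isometries. So is $\mf q\oplus\mf m$, which is the kernel of the integrability tensor of $\mf z^\perp$. Hence so are $\mf w$ and its integrability tensor, which up to sign is $\omega(\xi,\eta)=[\xi,\eta]\bmod\mf k$.

For a $G$-invariant tensor $T$ one has $\nabla_vT=\Lambda_v\cdot T$, where $\Lambda$ is the Nomizu operator. If $v$ and $y$ lie in summands with scale factors $x_1$ and $x_2$, then the component of $\Lambda_vy$ in a summand with scale factor $x_3$ is
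\[
\frac{x_3+x_2-x_1}{2x_3}
\]
times the corresponding component of $[v,y]$. Let $v\in\mf s$. By \eqref{eq:invariant}, $\Lambda_v$ preserves $\mf z$ and annihilates $\omega$.

If $v\in\mf w$, then $\Lambda_vy=\frac t2[v,y]\in\mf w$ for $y\in\mf z$. So $[v,\mf z]=0$, and $v=0$.

If $v\in\mf z$, then $\Lambda_v$ equals $(1-\frac t2)\ad v$ on $\mf w$ and $\frac12\ad v$ on $\mf z$. The $\mf z$-component of $\Lambda_v\cdot\omega=0$ gives $(1-t)[v,\mf z]=0$, so $v=0$.

If $v\in\mf m$, then $\Lambda_v=\frac12\ad v$ on $\mf w$. Since $[\mf w,\mf w]\supset\so(d)$, the condition $\Lambda_v\cdot\omega=0$ gives, for all $y\in\so(d)$,
\[
[v,y_{\mf q}]+\tfrac12[v,y_{\mf m}]\equiv\tfrac12[v,y]\pmod{\mf k}.
\]
As $[\mf m,\mf u]\subset\mf m$, this says that $[v,y_{\mf q}-y_{\mf k}]=0$. The orthogonal projection $\so(d)\to\mf u$ is onto, because $\mf u$ projects injectively to $\so(d)$. Hence $v$ centralizes $\mf u$, and $v=0$.

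Thus $\mf s=\mf q$, and the leaf through the origin is $U/K=L$.

Finally, suppose that the universal cover of $M$, which is compact, is a product with tangent distributions $E_1,E_2$. These are preserved by $\Ric$ and by the connected isometry group, so we may assume that $\mf z\subset E_1$. Then $\mf w=\Lambda_{\mf w}\mf z\subset E_1$. On a Riemannian product $\mf s$ splits along the factors. If $x\in\mf q\cap E_2$ and $\xi\in\mf w$, then $[\xi,x]=\Lambda_\xi x\in\mf w\cap E_2=0$, so $x=0$. Therefore $\mf q\subset E_1$. The subalgebra $\mf k\oplus E_1$ now contains $\mf u$ and $\mf w$, which generate $\operatorname{Lie}(G)$. So $E_2=0$.
\end{proof}

\subsection{Leaves which are not closed}

\begin{theorem}\label{thm:nonclosed}
Let $G$ be a compact connected simple Lie group and let $\mf t$ be the Lie algebra of a maximal torus. Let $\mf a\subset\mf t$ be a subspace containing a regular element. Then $G$ has a left invariant metric whose leaves of symmetry are the left cosets of $\exp\mf a$. In particular, if $G$ has rank at least $2$, it has left invariant metrics whose leaves of symmetry are not closed.
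\end{theorem}

\begin{proof}
Let $Q$ be an invariant inner product. Take the metric $Q(\Phi\cdot,\cdot)$, where $\Phi=1$ on $\mf a$ and $\Phi=2$ on its orthogonal complement in $\mf t$. On the real root plane of each positive root $\gamma$, let $\Phi$ be symmetric with eigenvalues $x_\gamma$ and $1-x_\gamma$. Choose all these numbers in $(0,1)$ and pairwise distinct.

By a theorem of Ochiai and Takahashi \cite{OT}, every Killing field of a left invariant metric on $G$ is the sum of a right invariant and a left invariant field. If a left invariant field $Z$ is Killing, then $\ad Z$ is $Q$-skew and commutes with $\Phi$. So it annihilates the one-dimensional eigenspaces, and hence the root planes. These generate the Lie algebra, so $Z=0$. Thus $\mf h=0$, and $\mf p$ is abelian.

Condition \eqref{eq:criterion} reads $\Phi\circ\ad X+\ad X\circ\Phi=\ad(\Phi X)$. For $X\in\mf t$ the left side equals $\ad X$, so $\mf p\cap\mf t=\mf a$. Since $\mf p$ is abelian and contains a regular element of $\mf t$, we conclude that $\mf p=\mf a$. For the last assertion, let $\mf a$ be a line whose one-parameter subgroup is dense in the maximal torus.
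\end{proof}

\begin{remark}
These metrics are locally irreducible, since the Killing algebra of the universal cover is simple. So the line and the circle also occur as leaves of symmetry of irreducible homogeneous spaces.
\end{remark}

\end{document}
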